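\documentclass{article}
\usepackage[scale=0.65]{geometry}
\usepackage{amsthm, amssymb, amsmath, mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of competitive displacement in\\ the grass-bushes-trees process with infinite-mean degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
In the grass-bushes-trees process two contact processes share a graph, and one of them, the trees, overwrites the other, the bushes. Fernley and Valesin proved that on the erased configuration model with power-law exponent $\tau\in(1,2)$ the two types cannot both survive beyond a time of order $\log n$, whatever the birth rates and the initial configuration. We give a short, self-contained proof of this theorem. Conditionally on the trees, a first-moment bound confines every line of descent of the bushes, after an initial period, to a bounded number of vertices. A union bound then gives extinction. Only two properties of the graph are used: its diameter is bounded, and its vertices of low degree form components of bounded size.
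\end{abstract}

\section{Introduction and results}

In the contact process on a graph, each particle dies at rate $1$ and sends offspring to each neighbouring vertex at rate $\lambda$. The grass-bushes-trees process has two types of particle, \emph{trees} with birth rate $\lambda_{\mathcal T}$ and \emph{bushes} with birth rate $\lambda_{\mathcal B}$, and each vertex holds at most one particle. A tree sent onto a bush replaces it, while a bush sent onto a tree is lost. We write $\mathcal T_t$ and $\mathcal B_t$ for the sets occupied by the two types at time $t$. Durrett and Swindle \cite{DS} studied when the types can coexist on $\mathbb Z^d$, and Fernley and Valesin \cite{FV} recently took up the question on scale-free networks.

Their network is the erased configuration model $G_n$ on $n$ vertices, whose stub-counts have a law $p$ with
\begin{equation}\label{eq_p}
p(\{3,4,\dots\})=1 \qquad\text{and}\qquad p(k)\sim\beta k^{-\tau}\quad\text{as }k\to\infty,
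\end{equation}
for some $\beta>0$. Their main theorem says that if the stub-counts have exponent below $2$, no advantage in birth rate can save the bushes.

\begin{theorem}[{\cite[Theorem 1.1]{FV}}]\label{thm_main}
Let $\tau\in(1,2)$ and $\lambda_{\mathcal T},\lambda_{\mathcal B}>0$. There is a constant $C>0$ such that, with probability tending to $1$ as $n\to\infty$, the graph $G_n$ satisfies
\[
\sup_{(\mathcal T_0,\mathcal B_0)}\mathbb P\big(\mathcal T_{C\log n}\neq\varnothing,\ \mathcal B_{C\log n}\neq\varnothing\big)<\frac1n .
\]
Here $\mathbb P$ is the law of the grass-bushes-trees process on the given graph, and every initial configuration is allowed.
\end{theorem}

The purpose of this article is to give a simpler proof. The other two theorems of \cite{FV}, on displacement when $\lambda_{\mathcal B}\le\lambda_{\mathcal T}$ and on coexistence when $\tau>2$, have separate and shorter proofs, which we do not revisit.

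The proof in \cite{FV} splits the graph into a \emph{core} of high-degree vertices and \emph{satellites} of bounded size. Using estimates for stars, it bounds the trees from below by an auxiliary ``bonsai'' process. It then constructs a weighted supermartingale for a modified bush process, in a filtration that hides the bonsais but reveals the future extinction time of each satellite. Checking the drift takes upper and lower bounds on every degree, sharp up to logarithms, and a bound on the number of satellite neighbours of each core vertex.

From \cite{FV} we keep the division into core and satellites, the use of bounded diameter to bring trees to the core, and the observation that a core vertex of degree $d$ lacks a tree for only a fraction of about $1/d$ of the time. We replace the auxiliary processes and the supermartingale by a count, made conditionally on the whole history of the trees. In the following outline we ignore logarithmic factors. During its tree-free time, a core vertex makes about $d\cdot(1/d)=1$ attempts to send out a bush. Such an attempt is polynomially unlikely to lead to a core vertex at a tree-free moment, either directly or through a satellite. So no line of descent of the bushes visits the core more than a constant number of times, and each line stays within some set of $M$ vertices, for a constant $M$. There are at most $n^M$ such sets, and on each of them the bushes die out exponentially fast. The degree $d$ cancels in this count, which is why no sharp degree estimates are needed.

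Several ingredients have earlier sources. The rapid reinfection of the centre of a star by its leaves goes back to Pemantle \cite{Pem}, and was used on scale-free graphs in \cite{BBCS,MVY}; we prove directly the version we need. Counting infection paths is a standard route to extinction, see \cite{MVY} and, for rates penalised by degree, \cite{BKV}. That the vertices of giant degree control distances when $\tau<2$ is the idea of \cite{HHZ}.

Section \ref{s_prelim} recalls the two constructions we work with. Section \ref{s_no_coex} proves the theorem assuming two conditions on the graph, and Section \ref{s_graph} verifies these conditions.

\section{Preliminaries on the graph and the process}\label{s_prelim}

\subsection{Configuration model}

Take $D_1,\dots,D_n$ independent with law $p$, conditioned on $L:=\sum_v D_v$ being even. Give $D_v$ stubs to vertex $v$ and pair all stubs by a uniform perfect matching. In the simple graph $G_n$, two distinct vertices are adjacent if a stub of one is paired with a stub of the other. By \eqref{eq_p}, the law $p$ charges odd and even integers, so the event on which we condition has probability tending to $1/2$. We may therefore ignore the conditioning when proving that the stub-counts have some property with high probability.

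\subsection{Graphical construction}

Let $G$ be a finite simple graph. Each type has \emph{death marks}, at rate $1$ on every vertex, and \emph{arrows}, at rate $\lambda_{\mathcal T}$ or $\lambda_{\mathcal B}$ on every directed edge. All these Poisson processes are independent, and almost surely no two of their points occur at the same time. The trees form the ordinary contact process driven by the tree marks and arrows. In particular, they are independent of the bush marks and arrows.

A \emph{bush path} is a right-continuous function $\gamma$ from a time interval to the vertices which jumps only along bush arrows, meets no bush death mark, and satisfies $\gamma(s)\notin\mathcal T_s$ for all $s$. The set $\mathcal B_t$ consists of the endpoints of the bush paths on $[0,t]$ that start in $\mathcal B_0$. When a bush path jumps from $u$ to $v$, neither $u$ nor $v$ holds a tree.

We use two textbook facts. First, if $X$ is Poisson with mean $\mu$, then
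\begin{equation}\label{eq_poisson}
\mathbb P(X\ge x)\le e^{-x}\,\mathbb E\big[e^X\big]\le e^{2\mu-x}.
\end{equation}
Second, if $\Pi$ is a Poisson process with finite non-atomic intensity $\nu$, then for any measurable sets $A_1,\dots,A_r$, which may overlap,
\begin{equation}\label{eq_mecke}
\mathbb E\,\#\big\{(z_1,\dots,z_r): z_i\in\Pi\cap A_i,\ \text{all $z_i$ distinct}\big\}=\prod_{i=1}^r\nu(A_i).
\end{equation}
This is the formula for the factorial moments of $\Pi$, see \cite[Chapter 4]{LP}.

\section{No coexistence}\label{s_no_coex}

\subsection{Graph conditions}

We write $d_v$ for the degree of a vertex $v$ in a simple graph, and call a set of vertices connected if it induces a connected subgraph.

\begin{definition}
Let $\delta>0$ and $m\in\mathbb N$. A simple graph on $n$ vertices is \emph{$(\delta,m)$-good} if
\begin{itemize}
\item[$\mathrm{(G1)}$] any two vertices are at distance at most $m$;
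\item[$\mathrm{(G2)}$] every connected subset of $\{v:d_v<n^{2\delta}\}$ has at most $m$ elements.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop_good}
For $\tau\in(1,2)$, there are $\delta>0$ and $m\in\mathbb N$ such that $G_n$ is $(\delta,m)$-good with high probability.
\end{proposition}

The proof is in Section \ref{s_graph}. For the rest of this section, fix a $(\delta,m)$-good graph on $n$ vertices and an initial configuration, and put
\[
h:=n^{\delta},\qquad \ell:=\log n,\qquad T:=\lceil C_0\log n\rceil,
\]
where $C_0$ is a large constant. We always assume that $n$ is large. All constants, including the threshold for $n$ and those hidden in $O(\cdot)$, are uniform over the good graph and the initial configuration.

The \emph{core} is $\mathscr C:=\{v:d_v\ge h\}$, and the \emph{satellites} are the components left when the core is deleted. By (G2), a satellite has at most $m$ vertices. The threshold in (G2) is $h^2$ rather than $h$ for the following reason. A vertex $y\notin\mathscr C$ has fewer than $h$ neighbours. At most $m-1$ of them have degree below $h^2$, because these form a connected set together with $y$. Hence
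\begin{equation}\label{eq_reciprocal}
\sum_{v\in\mathscr C:\,v\sim y}\frac1{d_v}\le\frac{m-1}{h}+\frac{h}{h^2}=\frac mh\qquad\text{for all }y\notin\mathscr C.
\end{equation}

Let
\[
W_v:=\{t\in[T,2T]:v\notin\mathcal T_t\}
\]
be the set of tree-free times of $v$, and let $|W_v|$ be its Lebesgue measure. Define the \emph{forest event} $F$, which depends only on the trees, by requiring that for every $v\in\mathscr C$,
\begin{align}
|W_v|&\le\ell^7/d_v,\label{eq_F1}\\
\#\{u\in\mathscr C:u\sim v,\ t\in W_u\}&\le\ell^7d_v/h\qquad\text{for all }t\in[T,2T].\label{eq_F2}
\end{align}

\begin{lemma}\label{lem_trees}
If $C_0$ is large enough, then $\mathbb P(\{\mathcal T_T\neq\varnothing\}\setminus F)=O(n^{-2})$.
\end{lemma}

\begin{lemma}\label{lem_bushes}
If $C_0$ is large enough, then $\mathbb P(F\cap\{\mathcal B_{2T}\neq\varnothing\})=O(n^{-2})$.
\end{lemma}

We prove these in the next two subsections, after deducing the theorem.

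\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_good} we may assume that $G_n$ is $(\delta,m)$-good. Fix $C_0$ large enough for both lemmas and let $C:=3C_0$, so that $C\log n\ge2T$. A type that has died out never returns, so
\[
\mathbb P\big(\mathcal T_{C\log n}\neq\varnothing,\ \mathcal B_{C\log n}\neq\varnothing\big)\le\mathbb P\big(\mathcal T_T\neq\varnothing,\ \mathcal B_{2T}\neq\varnothing\big)=O(n^{-2}),
\]
uniformly in the initial configuration. This is less than $1/n$ for large $n$.
\end{proof}

\subsection{Trees cover the core}

\begin{proof}[Proof of Lemma \ref{lem_trees}]
All marks and arrows in this proof are those of the trees. Fix $v\in\mathscr C$ and put
\[
a:=\ell^{-3},\qquad b:=\ell^5/d_v,\qquad\text{so that}\qquad 1/n\le b\le\ell^5/h\le a.
\]
We will show that during $[T,2T]$ a tree that dies at $v$ is replaced within time $b$.

\medskip\noindent\emph{Step 1: three likely events.} With probability $1-O(n^{-3})$ the following hold, where intervals are closed subintervals of $[0,2T]$.
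\begin{itemize}
\item[(i)] There are at most $\ell^2$ death marks at $v$ in $[0,2T]$.
\item[(ii)] In every interval of length $\ell^5/h$, the neighbours of $v$ have at most $\ell^7d_v/h$ death marks in total.
\item[(iii)] Whenever an interval $I$ of length $a$ precedes an interval $J$ of length $b$ and $\max J-\min I\le3$, some neighbour $w$ of $v$ has an arrow $v\to w$ in $I$, an arrow $w\to v$ in $J$, and no death mark between these two arrows.
\end{itemize}

Indeed, by \eqref{eq_poisson}, (i) fails with probability at most $e^{4T-\ell^2}$. Each interval in (ii) lies in one of at most $n$ intervals of the form $[i\ell^5/h,(i+2)\ell^5/h]$ with $i$ an integer. In each of these the number of marks is Poisson with mean $2\ell^5d_v/h$. As $d_v\ge h$, \eqref{eq_poisson} shows that (ii) fails with probability at most $ne^{4\ell^5-\ell^7}$.

For (iii), shrink $I$ and $J$ to intervals of the form $[ia/2,(i+1)a/2]$ and $[jb/2,(j+1)b/2]$ with $i,j$ integers. There are at most $16T^2/(ab)\le n^2$ such pairs. For a given pair, the neighbours $w$ have the required property independently of each other, each with probability at least
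\[
e^{-3}\big(1-e^{-\lambda_{\mathcal T}a/2}\big)\big(1-e^{-\lambda_{\mathcal T}b/2}\big)\ge c\,ab,
\]
where $c=c(\lambda_{\mathcal T})>0$. So (iii) fails with probability at most $n^2e^{-c\,ab\,d_v}=n^2e^{-c\ell^2}$.

\medskip\noindent\emph{Step 2: the trees reach $v$.} Call an integer $j\ge0$ \emph{settled} if $v$ holds a tree throughout some subinterval of $[j,j+1]$ of length $a$. Condition on the history up to time $j$, and suppose that $\mathcal T_j\neq\varnothing$. By (G1), a shortest path from $\mathcal T_j$ to $v$ has at most $m$ edges. With probability at least
\[
q:=e^{-(m+1)}\big(1-e^{-\lambda_{\mathcal T}/(2m)}\big)^m,
\]
no vertex of this path has a death mark in $[j,j+1]$ and, for each $i$, its $i$th edge carries an arrow towards $v$ in $[j+\frac{i-1}{2m},j+\frac{i}{2m}]$. In that case $v$ holds a tree throughout $[j+\frac12,j+1]$, and $j$ is settled. Therefore, if $C_0\ge3/q$,
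\[
\mathbb P(\mathcal T_T\neq\varnothing\text{ and no $j\le T-2$ is settled})\le(1-q)^{T-1}=O(n^{-3}).
\]

\medskip\noindent\emph{Step 3: the trees stay at $v$.} This step is deterministic. Assume (i) and (iii), and let $j\le2T-2$ be settled. By (iii),
\begin{equation}\label{eq_return}
\text{$v$ holds a tree at some moment of every interval $J\subseteq[j+1,j+3]\cap[0,2T]$ of length $b$.}
\end{equation}
Since $b+a\le2\ell^{-3}<1/(\ell^2+1)$, by (i) there is a subinterval of $[j+1,j+2]$ of length $b+a$ with no death mark at $v$. By \eqref{eq_return}, $v$ holds a tree at some moment of its first $b$ units of time, and so throughout its last $a$ units. Thus $j+1$ is settled too.

By induction, if some $j\le T-2$ is settled, then \eqref{eq_return} holds for all $j\in\{T-2,\dots,2T-2\}$. For $t\in[T,2T]$ we apply it with $j=\lfloor t\rfloor-2$ and $J=[t-b,t]$, and obtain
\begin{equation}\label{eq_recent}
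t\in W_v\quad\Longrightarrow\quad\text{$v$ has a death mark in }[t-\ell^5/d_v,\,t].
\end{equation}

Now take a union bound over $v$. On $\{\mathcal T_T\neq\varnothing\}$, outside an event of probability $O(n^{-2})$, every core vertex satisfies (i), (ii) and \eqref{eq_recent}. Then $W_v$ is covered by at most $\ell^2$ intervals of length $\ell^5/d_v$, which gives \eqref{eq_F1}. Moreover, every $u$ counted in \eqref{eq_F2} has a death mark in $[t-\ell^5/h,t]$, so (ii) gives \eqref{eq_F2}.
\end{proof}

\subsection{Trees confine bushes}

\begin{proof}[Proof of Lemma \ref{lem_bushes}]
All marks and arrows in this proof are those of the bushes. For $u,v\in\mathscr C$, possibly equal, a \emph{passage} from $u$ to $v$ is either
\begin{itemize}
\item an arrow $u\to v$ at a time in $W_u\cap W_v$, or
\item a pair of arrows, $u\to x$ at a time in $W_u$ and $y\to v$ at a time in $W_v$, where $x$ and $y$ are (possibly equal) vertices of the same satellite.
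\end{itemize}
Let $k:=\lceil6/\delta\rceil$. A \emph{chain} is a sequence of $k$ passages, each starting at the vertex where the previous one ends, in which no arrow is used twice. Vertices and edges may be repeated.

\medskip\noindent\emph{Step 1: chains are unlikely.} Condition on a realisation of the trees for which $F$ occurs. The sets $W_v$ are then fixed, and the arrows are still Poisson with rate $\lambda_{\mathcal B}$. Let $\mu(u,v)$ be the expected number of passages from $u$ to $v$. By \eqref{eq_F1} and \eqref{eq_F2}, passages of the first kind contribute to $\sum_v\mu(u,v)$ the amount
\[
\lambda_{\mathcal B}\int_{W_u}\#\{v\in\mathscr C:v\sim u,\ t\in W_v\}\,\mathrm dt\le\lambda_{\mathcal B}\cdot\frac{\ell^7}{d_u}\cdot\frac{\ell^7d_u}{h}=\frac{\lambda_{\mathcal B}\ell^{14}}{h}.
\]
For the second kind there are at most $d_u$ choices of $x$, and then at most $m$ choices of $y$. By \eqref{eq_F1} and \eqref{eq_reciprocal}, the contribution is at most
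\[
d_u\,m\cdot\lambda_{\mathcal B}|W_u|\cdot\max_{y\notin\mathscr C}\sum_{v\in\mathscr C:\,v\sim y}\lambda_{\mathcal B}|W_v|\le\frac{\lambda_{\mathcal B}^2m^2\ell^{14}}{h}.
\]
Hence $\sum_v\mu(u,v)\le n^{-\delta/2}$ for every $u\in\mathscr C$. The arrows of a chain are distinct, so we can apply \eqref{eq_mecke} to each possible sequence of directed edges carrying them. Summing over these sequences, the expected number of chains is
\[
\sum_{v_0,\dots,v_k\in\mathscr C}\ \prod_{i=1}^k\mu(v_{i-1},v_i)\le n\cdot n^{-k\delta/2}\le n^{-2}.
\]
Averaging over the trees, $\mathbb P(F\cap\{\text{there is a chain}\})\le n^{-2}$.

\medskip\noindent\emph{Step 2: without chains, bush paths have bounded range.} Given a bush path on $[T,2T]$, list the vertices it visits in order, with repetitions. Between two successive core entries of this list there is either nothing, or a run of vertices from a single satellite. In the first case the jump between the two entries is a passage of the first kind. In the second case the jumps into and out of the satellite form a passage of the second kind. Different jumps use different arrows, so $k+1$ core entries would produce a chain.

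If there is no chain, the list therefore consists of at most $k$ core entries and at most $k+1$ runs, each inside one satellite. The path then visits at most
\[
M:=k+(k+1)m
\]
different vertices.

\medskip\noindent\emph{Step 3: paths of bounded range do not last.} No conditioning is used in this step. Fix a set $U$ of $M$ vertices. The intervals $[j,j+1]$ with $T\le j<2T$ have the following property independently, each with probability at least $q':=(1-e^{-1})^Me^{-\lambda_{\mathcal B}M^2}$: every vertex of $U$ has a death mark in the interval, and no arrow in the interval joins two vertices of $U$. A bush path cannot cross such an interval while staying in $U$. Summing over $U$, the probability that some bush path on $[T,2T]$ visits at most $M$ vertices is at most
\[
n^M(1-q')^T\le n^{-2},\qquad\text{provided that }C_0\ge(M+2)/q'.
\]
This is a legitimate requirement, since $M$ and $q'$ do not depend on $C_0$.

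If $\mathcal B_{2T}\neq\varnothing$, there is a bush path on $[T,2T]$. The three steps thus give $\mathbb P(F\cap\{\mathcal B_{2T}\neq\varnothing\})\le2n^{-2}$.
\end{proof}

\section{Proof of graph conditions}\label{s_graph}

It remains to check (G1) and (G2) for $G_n$. This is the only place where we use $\tau\in(1,2)$.

\begin{proof}[Proof of Proposition \ref{prop_good}]
Put
\[
\theta:=\frac1{\tau-1}>1,\qquad\epsilon:=\frac{\theta-1}{8},\qquad\delta:=\frac{\epsilon}{3\theta},
\]
and fix an integer $R>1/\epsilon$. Call a vertex $v$ \emph{heavy} if $D_v\ge n^{3\epsilon}$, and \emph{light} otherwise. Call it a \emph{giant} if $D_v\ge n^{\theta-\epsilon}$.

\medskip\noindent\emph{Step 1: stub-counts.} By \eqref{eq_p}, $p([x,\infty))$ is of order $x^{-1/\theta}$. For independent stub-counts, the number of giants is therefore binomial with mean of order $n^{\epsilon/\theta}=n^{3\delta}$. Next, choose $s$ with $1/(\theta+\epsilon)<s<1/\theta$. Then $\mathbb E[D_1^s]<\infty$ and $s<1$, so $\mathbb E[L^s]\le n\,\mathbb E[D_1^s]=o(n^{s(\theta+\epsilon)})$. By the inequalities of Chebyshev and Markov, with high probability
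\[
\text{there are at least $n^{2\delta}+1$ giants}\qquad\text{and}\qquad n^{\theta-\epsilon}\le L\le n^{\theta+\epsilon},
\]
the lower bound on $L$ coming from any one giant. Fix such stub-counts, so that only the matching is random.

\medskip\noindent\emph{Step 2: heavy vertices.} Let $u$ be heavy and let $g\neq u$ be a giant. Reveal the partners of the stubs of $u$ one at a time, which takes at least $D_u/2$ steps. As long as no stub of $g$ has been chosen, each step chooses one with conditional probability at least $D_g/L$. So
\[
\mathbb P(u\not\sim g)\le\exp\Big(-\frac{D_uD_g}{2L}\Big)\le\exp(-n^{\epsilon}/2).
\]
By a union bound, with high probability every heavy vertex is adjacent to every giant other than itself. Then heavy vertices have degree at least $n^{2\delta}$ in $G_n$, and any two of them are at distance at most $2$.

\medskip\noindent\emph{Step 3: light vertices.} Say that a set of vertices \emph{spans} $j$ pairs if at least $j$ pairs of the matching have both their stubs in the set. A set of $i$ light vertices has at most $in^{3\epsilon}$ stubs, and $j$ given disjoint pairs of stubs all belong to the matching with probability $1/((L-1)(L-3)\cdots(L-2j+1))$. So, for fixed $i$ and $j$, the probability that some $i$ light vertices span $j$ pairs is at most
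\[
\frac{n^i\,(in^{3\epsilon})^{2j}}{(L-2j)^j}=O\big(n^{i-(\theta-7\epsilon)j}\big)=O\big(n^{i-j-\epsilon j}\big).
\]
This tends to $0$ for $(i,j)=(R+1,R)$, and also for $i=j\ge1$.

From the first case, with high probability every connected set of light vertices has at most $R$ elements: a larger one would contain a connected set of exactly $R+1$ vertices, which spans $R$ pairs. From the second case, with high probability there is no $i\in\{1,\dots,R\}$ for which $i$ light vertices span $i$ pairs. But a whole component of $G_n$ with $i$ vertices has at least $3i$ stubs, all paired among themselves, so it does span $i$ pairs. Hence no component consists only of light vertices, and every vertex is within distance $R$ of a heavy one.

By Steps 2 and 3, with high probability $G_n$ has diameter at most $2R+2$, and all its vertices of degree below $n^{2\delta}$ are light. Thus (G1) and (G2) hold with $m:=2R+2$.
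\end{proof}

\end{document}
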